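\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Path coalgebras and finite duals]{Path Coalgebras, Finite Duals and Thin Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu characterized in
five equivalent ways the quivers whose path coalgebra is the whole
finite dual of the quiver algebra. We give a short and self-contained
proof of their theorem. One thin representation replaces the two
explicit constructions of ideals in the original argument, and the
dictionary between comodules and quiver representations is no longer
needed. A similar reduction to finitely many vertices gives a short
proof of their results on the coreflexivity of subcoalgebras of path
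coalgebras and of their tensor products.
\end{abstract}


\maketitle

\section{Introduction and Preliminaries}

The paths of a quiver $\Gamma$ form a basis both of the quiver algebra
$K[\Gamma]$ and of the path coalgebra $K\Gamma$, and the second object
embeds in the finite dual $K[\Gamma]^0$ of the first. The main theorem
of D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu
\cite[Theorem 3.3]{DIN} says that this embedding is onto exactly when
$\Gamma$ is acyclic and has no infinite family of parallel arrows. It
also expresses this property in terms of ideals, of comodules and of
representations. The purpose of this note is to simplify the proof,
for arbitrary quivers and arbitrary fields.

Most of the work in \cite{DIN}, which contains the only earlier proof
we know, is done in two places. The necessity of the condition on
$\Gamma$ is proved by treating cycles and parallel arrows separately.
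In each case a subspace is defined by a spanning set, and is then shown
to be an ideal, to be cofinite, and to contain no cofinite monomial
ideal. The condition on representations is attached to the others
through two equivalences of categories, one between
$K[\Gamma]^0$-comodules and locally finite modules
\cite[Proposition 2.6]{DIN}, and one between $K\Gamma$-comodules and
locally nilpotent representations.

Both steps can be removed by placing the condition on representations
inside a cycle of implications. We reach it by looking at matrix
coefficients. We return from it to $\Gamma$ by putting the field at
finitely many vertices and the identity map on all arrows between
them. Since a quiver algebra imposes no relations on the arrows, this
is automatically a representation, and it detects cycles and infinite
families of parallel arrows at the same time.

Section \ref{sdual} sets up the objects that occur in the theorem, and
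Section \ref{smain} contains the whole proof. Section \ref{scoref},
which is not needed for that proof, treats the coreflexivity results
\cite[Propositions 5.4 and 5.11]{DIN}.

Several ingredients come from earlier work. Lemma \ref{lvertices} and
the implication $(i)\Rightarrow(iii)$ follow \cite{DIN}, and our
argument for $(iv)\Rightarrow(ii)$ is a shortened form of the one given
there. The description of a finite dual as a direct limit is
classical; see \cite[Section 3]{DI} for algebras without identity.
Thin representations, those of dimension at most one at every vertex,
are standard objects (see \cite{IK}), and the one we use appears for
the loop quiver in \cite[Example 3.5]{DIN}. Our contribution is the way
these ingredients are combined.

We fix a field $K$ and a quiver $\Gamma$ with vertex set $\Gamma_0$,
with no finiteness assumptions. Vertices count as paths of length zero,
and a path $p$ goes from $s(p)$ to $t(p)$. In $A=K[\Gamma]$, the product
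of two paths $p,q$ is their concatenation if $t(p)=s(q)$, and is zero
otherwise. In $K\Gamma$ we have $\Delta(p)=\sum_{p=qr}q\otimes r$, and
the counit is $1$ on vertices and $0$ on the other paths. Ideals are
two-sided. An ideal is \emph{cofinite} if it has finite codimension,
and \emph{monomial} if it is spanned by paths. Thus a monomial ideal is
cofinite exactly when it contains all but finitely many paths.

A representation of $\Gamma$ consists of a vector space $V_u$ for each
vertex $u$ and a linear map $V_{s(a)}\to V_{t(a)}$ for each arrow $a$.
We regard $V=\bigoplus_uV_u$ as a right $A$-module: a path $p$ acts on
$V_{s(p)}$ by the composite of the maps along $p$, and acts as zero on
the other summands. The representation is \emph{locally finite} if
$xA$ is finite dimensional for every $u$ and every $x\in V_u$. It is
\emph{locally nilpotent} if for every such $x$ only finitely many paths
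$p$ satisfy $xp\neq0$.

\section{The finite dual of a quiver algebra}\label{sdual}

The finite dual $A^0$ is the space of linear functionals on $A$ that
vanish on some cofinite ideal. As $A$ need not have an identity, we
explain why $A^0$ is a coalgebra with counit.

\begin{lemma}\label{lvertices}
If $I$ is a cofinite ideal of $A$, then the set
$E_I=\Gamma_0\setminus I$ is finite, and every path not belonging to
$I$ has all its vertices in $E_I$.
\end{lemma}
\begin{proof}
The elements of $E_I$ give nonzero orthogonal idempotents in $A/I$, and
these are linearly independent. A path through a vertex $v$ has the
form $qvr$, so it belongs to $I$ if $v$ does.
\end{proof}

By the lemma, the class of $\sum_{v\in E_I}v$ is an identity for the
finite dimensional algebra $A/I$, so $(A/I)^*$ is a coalgebra. For
cofinite ideals $J\subseteq I$, the surjection $A/J\to A/I$ makes
$(A/I)^*$ a subcoalgebra of $(A/J)^*$. Hence the directed union
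$A^0=\bigcup_I(A/I)^*$ is a coalgebra. Its comultiplication
$\Delta(f)=\sum f_1\otimes f_2$ and its counit are determined by
$$f(ab)=\sum f_1(a)f_2(b),\qquad \varepsilon(f)=\sum_{v\in\Gamma_0}f(v),$$
so this is the structure considered in \cite{DIN}.

For a path $p$, let $p^*\in A^*$ be $1$ on $p$ and $0$ on all other
paths. The paths that are not subpaths of $p$ span a cofinite ideal on
which $p^*$ vanishes, so $p^*\in A^0$. The formulas above give
$\Delta(p^*)=\sum_{p=qr}q^*\otimes r^*$, and $\varepsilon(p^*)$ is $1$
or $0$ according as $p$ is a vertex or not. We obtain an injective
coalgebra map
$$\theta:K\Gamma\to A^0,\qquad \theta(p)=p^*,$$
whose image consists of the functionals that are nonzero on only
finitely many paths. We write $F^\theta$ for the functor that sends a
left $K\Gamma$-comodule $(M,\rho)$ to the left $A^0$-comodule
$(M,(\theta\otimes{\rm id})\rho)$.

\section{Quiver algebras and path coalgebras}\label{smain}

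We can now prove \cite[Theorem 3.3]{DIN}, with the conditions numbered
as they are there.

\begin{theorem}\label{tmain}
For any quiver $\Gamma$, these five conditions are equivalent.\\
(i) There is no oriented cycle in $\Gamma$, and any two vertices are
joined by only finitely many arrows.\\
(ii) The map $\theta:K\Gamma\to K[\Gamma]^0$ is surjective.\\
(iii) Inside each cofinite ideal of $K[\Gamma]$ there is a cofinite
monomial ideal.\\
(iv) $F^\theta$ is an equivalence of categories.\\
(v) All locally finite representations of $\Gamma$ are locally
nilpotent.
\end{theorem}
\begin{proof}
$(i)\Rightarrow(iii)$ Let $I$ be a cofinite ideal. By Lemma
\ref{lvertices}, the paths not in $I$ stay inside the finite set $E_I$.
By $(i)$, they have length less than $|E_I|$ and are made from a finite
set of arrows, so there are finitely many of them. The paths in $I$
therefore span a cofinite monomial ideal.

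$(iii)\Rightarrow(ii)$ Each $f\in A^0$ vanishes on a cofinite monomial
ideal, hence on all but finitely many paths.

$(ii)\Rightarrow(v)$ Let $V$ be locally finite and let $x\in V_u$. The
finite dimensional module $xA$ contains $x=xu$, and its annihilator is
a cofinite ideal. So for $\lambda\in(xA)^*$ the functional
$a\mapsto\lambda(xa)$ lies in $A^0$, and by $(ii)$ it is nonzero on
only finitely many paths. Letting $\lambda$ run through a basis of
$(xA)^*$, we see that $xp\neq0$ for only finitely many paths $p$.

$(v)\Rightarrow(i)$ If $(i)$ fails, some finite set $E$ of vertices
contains infinitely many paths, namely the powers of a cycle or a
family of parallel arrows, and these all start at one vertex $u$. Let
$T_E$ be the representation with $K$ at the vertices in $E$, zero at the
other vertices, and the identity map on every arrow with both ends in
$E$. It is finite dimensional, but none of those paths kills
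$1\in(T_E)_u$. This contradicts $(v)$.

$(ii)\Leftrightarrow(iv)$ If $\theta$ is bijective, then $F^\theta$ is
an isomorphism of categories. Conversely, under $(iv)$ the left
comodule $(A^0,\Delta)$ is isomorphic to some $F^\theta(M)$, whence
$\Delta(A^0)\subseteq\theta(K\Gamma)\otimes A^0$. Applying
${\rm id}\otimes\varepsilon$ gives $A^0\subseteq\theta(K\Gamma)$.
\end{proof}

The proof shows that it is enough to require $(v)$ for the thin
representations $T_E$. The next example relates them to the original
argument.

\begin{example}
Let $\Gamma$ be a single oriented cycle, or let it consist of two
vertices and infinitely many arrows from the first to the second. Take
$E=\Gamma_0$. Each path $p$ acts on $T_E$ as the matrix unit indexed by
$(s(p),t(p))$, so the annihilator of $T_E$ is spanned by the
differences of paths with the same source and the same target. For
these two quivers, this is the ideal constructed by hand in \cite{DIN}.
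The three properties checked there are now immediate: it is an ideal
because it is an annihilator, it is cofinite because $T_E$ is finite
dimensional, and it contains no path because matrix units are nonzero.
\end{example}

\section{Coreflexivity for subcoalgebras of path coalgebras}\label{scoref}

A coalgebra $C$ is \emph{coreflexive} if every element of $(C^*)^0$ is
the evaluation at an element of $C$. Finite dimensional coalgebras are
coreflexive, and so is every subcoalgebra of a coreflexive coalgebra
\cite[Proposition 3.1.4]{HR}. We write $C_0$ for the coradical of $C$,
and $K^{(X)}$ for the coalgebra with a basis $X$ of grouplike elements.

In \cite{DIN}, the theorem below is proved by factoring elements of
$C^*$ through an induction on the length of paths, and by embedding a
tensor product in the path coalgebra of a product quiver. The first of
these methods is extended to monomial coalgebras in \cite{I}. We use
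instead the familiar passage from $C^*$ to a corner $eC^*e$, which
plays the role of Lemma \ref{lvertices}.

Given a coalgebra map $\pi:C\to K^{(X)}$ and $x,y\in X$, let
$e_x\in C^*$ send $c$ to the coefficient of $x$ in $\pi(c)$, and put
$$P_{x,y}(c)=\sum e_x(c_1)\,c_2\,e_y(c_3).$$
Then $e_xae_y=a\circ P_{x,y}$ for $a\in C^*$. We say that $\pi$ has
\emph{finite type} if every $P_{x,y}$ has finite rank.

\begin{lemma}\label{lcorner}
If $\pi:C\to K^{(X)}$ has finite type and $K^{(X)}$ is coreflexive,
then $C$ is coreflexive.
\end{lemma}
\begin{proof}
Let $f\in(C^*)^0$ vanish on the cofinite ideal $I$, and let $J$ be the
inverse image of $I$ under the unital algebra map $\pi^*:K^X\to C^*$.
The functionals on $K^X$ that vanish on $J$ form a finite dimensional
space. Since $K^{(X)}$ is coreflexive, they are evaluations at elements
of $K^{(E)}$ for one finite set $E\subseteq X$. They all kill the
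characteristic function of $X\setminus E$, which therefore lies in $J$.
Thus $e=\sum_{x\in E}e_x$ satisfies $1-e\in I$, and $f(a)=f(eae)$ for
all $a\in C^*$.

The space $W=\sum_{x,y\in E}P_{x,y}(C)$ is finite dimensional, and
$eae=0$ whenever $a$ vanishes on $W$. So $f$ factors through the
restriction map $C^*\to W^*$, and it is the evaluation at an element of
$W$.
\end{proof}

\begin{theorem}
Let $C\subseteq K\Gamma$ and $D\subseteq K\Gamma'$ be subcoalgebras,
where each of the quivers $\Gamma,\Gamma'$ has only finitely many paths
between any two vertices, equal or not.\\
(i) The coalgebra $C$ is coreflexive exactly when $C_0$ is.\\
(ii) If $C$ and $D$ are coreflexive, then so is $C\otimes D$.
\end{theorem}
\begin{proof}
$(i)$ Let $\pi:K\Gamma\to K^{(\Gamma_0)}$ be the coalgebra map that
fixes the vertices and kills the other paths. Then $P_{x,y}$ is the
projection onto the span of the paths from $x$ to $y$, so $\pi$ has
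finite type. The hypothesis excludes oriented cycles, so
$P_{x,x}(c)=e_x(c)x$. Since $P_{x,x}(C)\subseteq C$, every vertex that
occurs in an element of $C$ belongs to $C$. Hence $\pi$ restricts to a
map of finite type $\pi_C:C\to K^{(X)}$, where $X=\Gamma_0\cap C$. The
simple subcoalgebras of $K\Gamma$ are the lines spanned by vertices, so
$K^{(X)}=C_0$. By Lemma \ref{lcorner}, $C$ is coreflexive if $C_0$ is.
The converse holds because $C_0$ is a subcoalgebra.

$(ii)$ Write $C_0=K^{(X)}$ and $D_0=K^{(Y)}$; both are coreflexive. The
set $X\times Y$ is finite or is in bijection with $X$ or with $Y$, so
$K^{(X\times Y)}$ is coreflexive too. The map
$\pi_C\otimes\pi_D:C\otimes D\to K^{(X\times Y)}$ has finite type,
because $P_{(x,y),(x',y')}=P_{x,x'}\otimes P_{y,y'}$. Now apply Lemma
\ref{lcorner}.
\end{proof}

\end{document}
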